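\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{que}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\RHom}{\opn{RHom}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\len}{\opn{length}}
\newcommand{\GK}{\opn{GKdim}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}

\title[Rigid Dualizing Complexes of Hopf Algebras]
{Rigid Dualizing Complexes of Hopf Algebras inside PBW Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a Hopf algebra with bijective antipode. Suppose that, as an
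algebra and modulo a nilpotent ideal, $H$ embeds in the endomorphism ring
of a finitely generated module over an enveloping algebra
$\opn{U}(\g)$, or over any PBW algebra. Localizations, such as the Weyl
skew fields, are allowed when $H$ has finite Gelfand--Kirillov dimension.
We prove that $H$ is noetherian and Artin--Schelter Gorenstein, so it has
an explicit rigid dualizing complex. The case $H=\opn{U}(\g)$ is
Yekutieli's theorem. As an application we show that every affine PI Hopf
algebra is noetherian, which answers a question of Brown.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix a field $k$ and write $\otimes=\otimes_k$. The opposite of an algebra
$A$ is $A^\circ$, and $A^{\e}=A\otimes A^\circ$. Modules are left modules
unless we say otherwise, and the words noetherian, artinian and Goldie
refer to both sides. A \emph{dualizing complex} over a noetherian algebra
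$A$ is a bounded complex of bimodules $R$, with finite injective dimension
and finitely generated cohomology on each side, such that the natural maps
from $A$ to $\RHom_A(R,R)$ and to $\RHom_{A^\circ}(R,R)$ are isomorphisms
\cite{Ye1}. It is \emph{rigid} if
\begin{equation} \label{eq:rigid}
R\cong \RHom_{A^{\e}}(A,R\otimes R)
\end{equation}
in the derived category of bimodules. This notion is due to Van den Bergh
\cite{VdB}, who showed that there is at most one such $R$ up to
isomorphism.

Yekutieli \cite{Ye2} proved that for a Lie algebra $\g$ of finite
dimension $n$, the rigid dualizing complex of $\opn{U}(\g)$ is
$(\opn{U}(\g)\otimes\bigwedge^n\g)[n]$. Chemla \cite{Ch} treated quantum
enveloping algebras. Brown and Zhang \cite{BZ} then found the formula for
every noetherian Hopf algebra $H$ with bijective antipode which is
\emph{Artin--Schelter \textup{(}AS\textup{)} Gorenstein}. This means that
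$H$ has finite injective dimension $d$, that $\Ext^i_H(k,H)$ is zero for
$i\neq d$ and one dimensional for $i=d$, and that the same holds on the
right. The antipode of a noetherian Hopf algebra is now known to be
bijective \cite{Sc}.

The difficulty is to verify the two hypotheses of Brown and Zhang. The
question of Brown and Goodearl \cite{BG}, whether every noetherian Hopf
algebra is AS Gorenstein, is open; see \cite{Br2} for its current state.
The main general results are those of Wu and Zhang \cite{WZ}, for affine
noetherian PI Hopf algebras, and of Lu, Wu and Zhang \cite{LWZ}, for Hopf
algebras with a filtration whose associated graded algebra is connected
noetherian with enough normal elements. As for the noetherian property,
Brown \cite[Question C(iii)]{Br1} asked whether it holds for all affine PI
Hopf algebras, and this is recorded as open in \cite{HTWZ}.

We shall obtain both hypotheses from an embedding of the underlying
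algebra. A \emph{PBW algebra} is an algebra $A_0$ with an exhaustive
filtration $k=F_0A_0\subset F_1A_0\subset\cdots$ such that
$\opn{gr}A_0$ is a skew polynomial ring $k_q[x_1,\ldots,x_m]$. Here
$x_ix_j=q_{ij}x_jx_i$ with $q_{ij}\in k^\times$, and $x_i$ is homogeneous
of degree $w_i\geq1$. Examples are $\opn{U}(\g)$, the Weyl algebras and
the quantum affine spaces. A \emph{localized PBW algebra} is the
localization $A$ of a PBW algebra $A_0$ at a two-sided Ore set $T$ of
nonzero elements. Thus $A$ can be $A_0$ itself, or its quotient division
ring. For an automorphism $\gamma$ of $H$, let $H_\gamma$ be the bimodule
$H$ with the right action twisted by $\gamma$.

\begin{thm} \label{thm:main}
Let $H$ be a Hopf algebra with bijective antipode $S$, let $A$ be a
localized PBW algebra, and let $M$ be an $A$-$H$-bimodule which is
finitely generated over $A$. Assume that the ideal $\opn{Ann}_HM$ is
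nilpotent, and that $\GK(H/\opn{Ann}_HM)<\infty$. Then $H$ is noetherian
and AS Gorenstein. Its rigid dualizing complex is
\[ R=H_\gamma[d],\qquad \gamma(h)=\sum S^2(h_1)\chi(h_2), \]
where $d$ is the injective dimension of $H$, and $\chi$ is the character
of the one dimensional left $H$-module $\Ext^d_{H^\circ}(k,H)$.
\end{thm}

If $A=A_0$ the growth assumption is automatic, because each element of $H$
shifts a good filtration of $M$ by a bounded amount. No compatibility
between $M$ and the coproduct is required, and $H$ is not assumed to be
affine, semiprime or noetherian.

Taking $A=M=H=\opn{U}(\g)$ gives back the theorem of \cite{Ye2}
(Example \ref{exa:lie}). Taking for $A$ a field of rational functions
answers Brown's question (Corollary \ref{cor:pi}). The formula for
$\gamma$ is a version of the one in \cite{BZ}; what is new is that $H$ is
noetherian and AS Gorenstein. For algebras without a coproduct, neither
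property passes to subalgebras (Example \ref{exa:sharp}). We do not settle
the question of Brown and Goodearl in general.

Theorem \ref{thm:main} is proved in Section \ref{sec1}. Section
\ref{sec2} contains the corollaries, and a converse to the theorem of
Brown and Zhang: a noetherian Hopf algebra with a rigid dualizing complex
is AS Gorenstein.

\section{Proof of the Main Theorem} \label{sec1}

In this section all Hopf algebras have bijective antipode. The tensor
product of two left, or of two right, $H$-modules has the diagonal action,
unless another action is specified. We often use that $H\otimes V$ and
$V\otimes H$ are free for any module $V$. Since $S$ is an
anti-automorphism, ring theoretic properties of $H$ can be moved from one
side to the other.

If $A$ is a localized PBW algebra then so is $A^\circ$. For a noetherian
algebra $D$ the algebra $A\otimes D$ is noetherian, and it has finite
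global dimension when $D$ is semisimple artinian.

We begin with what the bimodule $M$ says about $H$ as a ring. Let $N$ be
the prime radical of $H$ and let $B=H/N$. For a minimal prime $P$ write
$B_P=H/P$.

\begin{lem} \label{lem:goldie}
Under the assumptions of Theorem \textup{\ref{thm:main}}:
\begin{enumerate}
\item $N$ is nilpotent, and $B$ is a Goldie algebra of finite GK
dimension. Its quotient ring is a finite product $\bar Q=\prod_PQ_P$,
where $Q_P$ is the quotient ring of $B_P$.
\item For each minimal prime $P$ there is a nonzero $A$-$B_P$-bimodule
$M_P$, finitely generated over $A$ and torsion free over $B_P$.
\item $\bar Q\otimes\bar Q^\circ$ is noetherian.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a nonzero sub-bimodule $M'\subset M$ whose Krull dimension $\alpha$
over $A$ is minimal and, subject to this, whose length $\ell$ modulo
modules of Krull dimension $<\alpha$ is minimal. The largest $A$-submodule
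of $M'$ of Krull dimension $<\alpha$ is a sub-bimodule, so it is zero. If
$M''\subset M'$ is a nonzero sub-bimodule then $M'/M''$ has Krull
dimension $<\alpha$. Hence $M''h=0$ implies $M'h=0$, since $M'h$ is then a
quotient of $M'/M''$. So all nonzero sub-bimodules of $M'$ have the same
annihilator $P$, and $P$ is prime.

For $X\subset H/P$ let $K_X=\{m\in M'\mid mX=0\}$. As $M'/K_X$ embeds in a
product of copies of $M'$, it has no nonzero submodule of Krull dimension
$<\alpha$. So chains of submodules of the form $K_X$ have length at most
$\ell$. The left annihilator of $X$ is $\{h\mid M'h\subset K_X\}$.
Therefore chains of left, and hence of right, annihilators in $H/P$ have
bounded length. By Irving and Small \cite{IS}, a semiprime algebra of
finite GK dimension with the ascending chain condition on left and right
annihilators is Goldie. This applies to $H/P$. The torsion submodule of
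$M'$ over $H/P$ is a sub-bimodule, finitely generated over $A$, so it is
killed by a single regular element. Hence it is zero.

Repeating this with $M/M'$, and so on, we get finitely many primes
containing $\opn{Ann}_HM$ whose product kills $M$. That product is
nilpotent, so every minimal prime is among them. This proves (1) and (2).

For (3) let $D$ be a semisimple artinian algebra. Let $\mu\in M_P^t$ be a
tuple of generators of $M_P$ over $A$, and put $L=M_P^t\otimes_{B_P}Q_P$.
Then $\mu Q_P\cong Q_P$ is a direct summand of the right $Q_P$-module $L$.
So for a left ideal $J\subset D\otimes Q_P$ and $x\in D\otimes B_P$, we
have $x\in J$ if and only if $(1\otimes\mu)x$ lies in
\[ (D\otimes L)J\cap(D\otimes M_P^t). \]
This is a submodule of the noetherian $(D\otimes A)$-module
$D\otimes M_P^t$. Since $J$ is generated by $J\cap(D\otimes B_P)$, the
ring $D\otimes Q_P$ is left noetherian. Finally $S$ induces
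$\bar Q\cong\bar Q^\circ$, which gives the other side.
\end{proof}

The first half of the theorem uses only parts (1) and (3).

\begin{prop} \label{prop:noeth}
Let $H$ be a Hopf algebra whose prime radical $N$ is nilpotent. Assume
that $B=H/N$ is Goldie of finite GK dimension, and that its quotient ring
$\bar Q$ has $\bar Q\otimes\bar Q^\circ$ noetherian. Then $H$ is
noetherian and has an artinian classical quotient ring.
\end{prop}

We need two lemmas. They are variants of Lemma 3.1 and Theorem 3.2 of
Zhao and Zhou \cite{ZZ}, where the inequality of Lemma \ref{lem:estimate}
is proved, with $I=0$, for Hopf algebras of finite Goldie dimension. We
do not know in advance that $H$ has finite Goldie dimension, so we work
over $\bar Q$.

\begin{lem} \label{lem:coord}
Let $D$ be an algebra, $U\subset D$ a finite dimensional subspace, and $W$
a vector space. If $Y\subset W\otimes D$ is a left or right $D$-submodule
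of finite length, then
$\dim\bigl(Y\cap(W\otimes U)\bigr)\leq\dim U\cdot\len Y$.
\end{lem}

\begin{proof}
Each functional on $W$ gives a $D$-linear map $Y\to D$. Choose such maps
one at a time, each lowering the length of the common kernel. After
$t\leq\len Y$ steps we have an injection $Y\to D^t$, and it sends
$Y\cap(W\otimes U)$ into $U^t$.
\end{proof}

Let $H$ be as in Proposition \ref{prop:noeth}. The dual algebra $H^*$ acts
on $H$ by $f\rightharpoonup h=\sum h_1f(h_2)$. Let $\cB\subset H^*$ be the
subalgebra generated by $N^\perp$, and let $I=\cB^\perp\subset N$. Then
$I$ is a coideal. It is also the intersection of the kernels of the
algebra maps $H\to B^{\otimes r}$ given by the iterated coproducts, so it
is an ideal. From $S(N)=N$ we get $S(I)=I$. Thus $I$ is a nilpotent Hopf
ideal. For a subspace $C\subset H$ and an ideal $J$, we denote by $C_J$
the image of $C$ in $H/J$.

\begin{lem} \label{lem:estimate}
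For every $0\neq a\in H$ there is a constant $K$ such that
$\dim C_I\leq K\dim(aC)$ for all finite dimensional subcoalgebras
$C\subset H$.
\end{lem}

\begin{proof}
Call $b\in H$ \emph{small} if there is a constant $K$ such that
$\dim(bC)\leq K\dim(aC)$ for all $C$. The small elements form a subspace
containing $a$. We claim that it is stable under $N^\perp$.

Let $\bar\Delta:H\to H\otimes\bar Q$ be the algebra map induced by
$\Delta$. The identity $h\otimes1=\sum\Delta(h_1)(1\otimes S(h_2))$ gives
$\bar\Delta(C)(1\otimes\bar Q)=C\otimes\bar Q$. So the right
$\bar Q$-module
\[ Y=\bar\Delta(b)(C\otimes\bar Q)=\bar\Delta(bC)(1\otimes\bar Q) \]
has length at most $\len\bar Q\cdot\dim(bC)$. Write
$\bar\Delta(b)=\sum_{i=1}^ub_i\otimes q_i$ with the $q_i$ linearly
independent, and let $U$ be their span. The space
$\bar\Delta(b)(C\otimes1)$ lies in $Y\cap(H\otimes U)$, and it maps onto
each $b_iC$. By Lemma \ref{lem:coord},
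\[ \dim(b_iC)\leq u\cdot\len\bar Q\cdot\dim(bC). \]
If $b$ is small then so are the $b_i$, and this proves the claim.

It follows that the finite dimensional space $V=\cB\rightharpoonup a$
consists of small elements. It satisfies
$\Delta(V)\subset V\otimes H+H\otimes I$. Let $J$ be the right annihilator
of $V$, a proper right ideal. For $v\in V$ and $h\in J$ we have, in
$H\otimes H/I$,
\[ \sum vh_1\otimes h_2=\sum(1\otimes S^{-1}(v_2))\,\Delta(v_1h)=0. \]
Thus $\Delta(J)\subset J\otimes H+H\otimes I$. For $h\in J$ this gives
$\varepsilon(h)=\sum h_1S(h_2)\in J+I$. As $I$ is nilpotent, $J+I\neq H$,
so $\varepsilon(J)=0$. Then $h=\sum\varepsilon(h_1)h_2\in I$, and hence
$J\subset I$. Letting $v$ run over a basis of $V$ we conclude that
$\dim C_I\leq\dim C/(C\cap J)\leq\sum_v\dim(vC)$.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop:noeth}}]
\emph{Step 1: $H/I$ is noetherian.} Replacing $H$ by $H/I$ we may assume
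$I=0$. Apply Lemma \ref{lem:estimate} to an element $a\neq0$ with $aN=0$.
We get a constant $K$ such that, for all finite dimensional subcoalgebras
$C$,
\begin{equation} \label{eq:K}
\dim C\leq K\dim C_N\leq K\sum\nolimits_P\dim C_P .
\end{equation}
Here $P$ runs over the minimal primes; say there are $p$ of them.

We claim that for some $P$, all the modules
$(N^i/N^{i+1})\otimes_BQ_P$ have finite length. Suppose not, and fix an
integer $r\geq2Kp$. For each $P$ one of these modules contains a free
$Q_P$-module of rank $r$. Clearing denominators, we find
$y_{P,1},\ldots,y_{P,r}\in H$ such that $\sum_jy_{P,j}h_j=0$ forces all
$h_j\in P$. Let $C$ be a finite dimensional subcoalgebra containing $1$
and all the $y_{P,j}$. Then $\dim C^{s+1}\geq r\dim(C^s)_P$ for all $s$
and $P$. By (\ref{eq:K}) it follows that $\dim C^{s+1}\geq2\dim C^s$, and
then that $\dim(C^s)_N\geq2^s/K$. This contradicts $\GK B<\infty$.

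Fix $P$ as in the claim. Say that a right $H$-module is \emph{$P$-torsion}
if each of its elements is killed by an element of $H$ that is regular
modulo $P$. This class is closed under submodules, quotients, extensions
and direct sums, and it does not contain $H$. A $B$-module $Y$ belongs to
it exactly when $Y\otimes_BQ_P=0$.

Let $J_1\subset J_2\subset\cdots$ be right ideals of $H$. Consider
$\bar Q\otimes H$ as a $\bar Q$-$H$-bimodule, with $\bar Q$ acting on the
first factor and $H$ acting diagonally. The map
$q\otimes h\mapsto\sum qh_1\otimes h_2$ is an isomorphism to this bimodule
from the one in which $H$ acts on the second factor only. So the
sub-bimodules $\bar Q\otimes J_j$ correspond to an ascending chain of
right ideals $Z_j\subset\bar Q^\circ\otimes H$. Let $Z_j^i$ be the image
of $Z_j\cap(\bar Q\otimes N^i)$ in $\bar Q\otimes(N^i/N^{i+1})$. For fixed
$i$, the modules $Z^i_j\otimes_BQ_P$ form an ascending chain in
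\[ \bar Q\otimes\bigl((N^i/N^{i+1})\otimes_BQ_P\bigr), \]
which is a finitely generated right module over the noetherian ring
$\bar Q^\circ\otimes Q_P$. Only finitely many $i$ occur. Hence for
$j\gg0$ the $H$-module
\[ Z_{j+1}/Z_j\cong\bar Q\otimes V,\qquad V=J_{j+1}/J_j, \]
is $P$-torsion. Then so is its submodule $B\otimes V$. Each
$(N^i/N^{i+1})\otimes V$ is a quotient of a direct sum of copies of
$B\otimes V$, so $H\otimes V$ is $P$-torsion too. But $H\otimes V$ is
free, and therefore $V=0$.

\medskip\noindent
\emph{Step 2: $H$ is noetherian.} We adapt Sweedler's argument that a Hopf
algebra containing a nonzero integral is finite dimensional. Consider the
graded Hopf algebra $G=\bigoplus_jI^j/I^{j+1}$ and the projection
$\pi:G\to G_0=H/I$. Put
\[ W=\Bigl\{h\in G\Bigm|\sum\pi(h_1)\otimes h_2=1\otimes h\Bigr\}. \]
By the fundamental theorem of Hopf modules, $G=G_0W$. Choose $a\neq0$ in
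the highest nonzero degree of $G$, so that $ax=a\pi(x)$ for all $x\in G$.
For $h\in W$,
\[ \Delta(a)(h\otimes1)=\sum\Delta(ah_1)(1\otimes S(h_2))
=\Delta(a)(1\otimes S(h)). \]
So the finite dimensional right coideal $V=G^*\rightharpoonup a$ satisfies
$VW\subset V$. There is $v\in V$ with $\varepsilon(v)=1$, and if $Vh=0$
then $h=\sum S^{-1}(v_2)v_1h=0$. Thus $W$ embeds in $\opn{End}_kV$, and
$G$ is a finitely generated left $H/I$-module. By Step 1, $H$ is left
noetherian, hence noetherian.

\medskip\noindent
\emph{Step 3: the quotient ring} (compare \cite[Corollary 4.8]{ZZ}). Let
$n=\GK B$. By Lemma \ref{lem:estimate}, every nonzero right ideal of $H$
has GK dimension at least $n$. Take an affiliated series
$0=X_0\subset\cdots\subset X_s=H$ of the left module $H$, with affiliated
primes $P_j$. So $X_j$ is the ideal $\{x\mid P_1\cdots P_jx=0\}$, and
$X_j/X_{j-1}$ is a torsion free left $H/P_j$-module. Left multiplication
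by a finite set of left generators of $P_1\cdots P_{j-1}$ embeds the right
module $H/X_{j-1}$ in a free module. Hence $X_j/X_{j-1}$ has GK dimension
at least $n$ on the right. It is a finitely generated left
$H/P_j$-module, so $\GK H/P_j\geq n$ by \cite[Lemma 5.3]{KL}. A proper
factor of a prime Goldie algebra of finite GK dimension has smaller GK
dimension \cite[Proposition 3.15]{KL}. Therefore each $P_j$ is minimal.

It follows that left multiplication by an element which is regular modulo
$N$ is injective on each $X_j/X_{j-1}$, and so on $H$. Applying $S$ gives
the same for right multiplication. By Small's theorem
\cite[Corollary 4.1.4]{MR}, a noetherian ring in which all elements
regular modulo $N$ are regular has an artinian quotient ring.
\end{proof}

We turn to the homological half of the theorem. For a noetherian Hopf
algebra $H$ define the left $H$-modules
\[ E^j=\Ext^j_{H^\circ}(k,H), \]
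and fix a resolution $K_\bullet\to k$ by finitely generated free right
modules. The next lemma is modeled on Farrell's criterion for Poincar\'e
duality groups \cite{Fa} and on \cite[Lemma 3.2]{BZ}. Finite injective
dimension is part of its conclusion.

\begin{lem} \label{lem:AS}
Let $H$ be a noetherian Hopf algebra. Suppose $E^j=0$ for $j<d$, and
$0<\dim E^d<\infty$. Then $H$ is AS Gorenstein of injective dimension $d$.
\end{lem}

\begin{proof}
Let $K^j=\Hom_{H^\circ}(K_j,H)$. The cokernel $Y$ of $K^{d-1}\to K^d$ has
projective dimension at most $d$ and contains $E^d$. Coevaluation embeds
$k$ in $E^d\otimes(E^d)^*$. So any injective module $J$ embeds in
$Y\otimes(E^d)^*\otimes J$, and is a direct summand of it. Hence $J$ has
projective dimension at most $d$. For a finitely generated right module
$V$ and $i>d$ we obtain
\[ \Hom_H\bigl(\Ext^i_{H^\circ}(V,H),J\bigr)\cong\opn{Tor}^H_i(V,J)=0. \]
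As $J$ is arbitrary, $H$ has injective dimension $d$ on the right, and by
symmetry on the left. In particular $\RHom_{H^\circ}(k,H)\cong E^d[-d]$,
and dualizing again gives $\Ext^d_H(E^d,H)\cong k$. On the other hand
\[ \Ext^d_H(E^d,H)\cong\Ext^d_H\bigl(k,H\otimes(E^d)^*\bigr) \]
has dimension $(\dim E^d)^2$, because $H\otimes(E^d)^*$ is free of rank
$\dim E^d$ and $\dim\Ext^d_H(k,H)=\dim E^d$. So $\dim E^d=1$.
\end{proof}

For left $H$-modules $\Omega$ and $V$, let $\Omega\star V$ be
$\Omega\otimes V$ with the action
\[ h(\omega\otimes v)=\sum S^2(h_1)\omega\otimes h_2v. \]
If $\Omega$ is an $H$-$A$-bimodule then so is $\Omega\star V$, with $A$
acting on the first factor. The following formula extends the description
of Hochschild cohomology by the adjoint action; cf.\
\cite[Section 2.4]{BZ}.

\begin{lem} \label{lem:kunneth}
Let $H$ be a noetherian Hopf algebra, $A$ any noetherian algebra, $M$ an
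$A$-$H$-bimodule finitely generated over $A$, and $Y$ a bounded complex of
$A$-bimodules. There are isomorphisms of $H$-$A$-bimodules
\[ \Ext^p_{A\otimes H^\circ}(M,Y\otimes H)\cong
\bigoplus_{i+j=p}\Ext^i_A(M,Y)\star E^j. \]
\end{lem}

\begin{proof}
Let $M_\bullet\to M$ be a projective resolution over $A\otimes H^\circ$.
With $H$ acting diagonally, $M_\bullet\otimes K_\bullet$ is another one.
We have
\[ \Hom_{A\otimes H^\circ}(M_\bullet\otimes K_\bullet,Y\otimes H)\cong
\Hom_{H^\circ}\bigl(K_\bullet,\Hom_A(M_\bullet,Y\otimes H)\bigr), \]
where $H$ acts on the inner $\Hom$ by $(fh)(m)=\sum f(mS(h_1))h_2$. Put
$\Omega=\Hom_A(M_\bullet,Y)$, a bounded below complex of
$H$-$A$-bimodules. Since $M$ has a resolution by finitely generated
projective $A$-modules, the natural map
$\Omega\otimes H\to\Hom_A(M_\bullet,Y\otimes H)$ is a quasi-isomorphism.
It respects all actions if we set
\[ g(\omega\otimes x)h=\sum S(h_1)\omega\otimes gxh_2
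\qquad(g,h\in H). \]
The map
\[ \Omega\star H\to\Omega\otimes H,\qquad
\omega\otimes x\mapsto\sum S(x_1)\omega\otimes x_2, \]
has inverse $\omega\otimes x\mapsto\sum S^2(x_1)\omega\otimes x_2$. It is
an isomorphism of $H$-bimodules, where the right action on $\Omega\star H$
is on the second factor only. So the left side of the lemma is the
cohomology of
\[ \Hom_{H^\circ}(K_\bullet,\Omega\star H)\cong
\Omega\star\Hom_{H^\circ}(K_\bullet,H). \]
Now apply the K\"unneth formula over $k$.
\end{proof}

To bound the modules $E^j$ we shall compare the growth of the two sides of
this formula. Let $A$ be the localization of the PBW algebra $A_0$ at $T$,
and let $D$ be an artinian algebra. Put $\Lambda_0=A_0\otimes D$, filtered
by $F_rA_0\otimes D$, and $\Lambda=A\otimes D$. Let $L\neq0$ be a finitely
generated left or right $\Lambda_0$-module with a good filtration. By the
usual induction on the number of variables, the Hilbert series of
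$\opn{gr}L$, which counts lengths over $D$, is $f(t)/\prod_i(1-t^{w_i})$
with $f\in\mathbb{Z}[t,t^{-1}]$. Let $\delta(L)$ be the order of its pole
at $t=1$. Then, as $r\to\infty$,
\begin{equation} \label{eq:mult}
\len_DF_rL\sim e\,r^{\delta(L)},\quad\text{where }
e\geq e_0:=(m!\,w_1\cdots w_m)^{-1}.
\end{equation}
The number $\delta(L)$ does not depend on the filtration. Set
$\delta(0)=-\infty$. A \emph{lattice} in a finitely generated
$\Lambda$-module $X$ is a finitely generated $\Lambda_0$-submodule that
generates $X$. We define $\delta(X)$ to be the minimum of $\delta$ over
all lattices in $X$. It does not increase on passing to a quotient.

\begin{lem} \label{lem:dim}
For a finitely generated $\Lambda$-module $X$ and any $p$, one has
$\delta\bigl(\Ext^p_\Lambda(X,\Lambda)\bigr)\leq\delta(X)$.
\end{lem}

\begin{proof}
If $L$ is a lattice in $X$, the image of
$\Ext^p_{\Lambda_0}(L,\Lambda_0)$ is a lattice in
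$\Ext^p_\Lambda(X,\Lambda)$. For suitable good filtrations,
$\opn{gr}\Ext^p_{\Lambda_0}(L,\Lambda_0)$ is a subquotient of
$\Ext^p_\Gamma(\opn{gr}L,\Gamma)$, where $\Gamma=\opn{gr}\Lambda_0$; see
\cite{Bj}. So it is enough to prove the inequality for a finitely
generated graded $\Gamma$-module $L$. We use the standard induction on
$\delta(L)$ by normal elements.

The kernel of $x_i$ on a module is a submodule. So $L$ has a finite
filtration such that on every factor each $x_i$ is either zero or
injective, and we may assume that $L$ itself has this property. If all the
$x_i$ act as zero, the Koszul complex shows that
$\Ext^p_\Gamma(L,\Gamma)$ is a shift of $\Ext_D^{p-m}(L,D)$, which has
finite length. Otherwise some $x=x_i$, of degree $w$, is injective. There
is an exact sequence
\[ 0\to L'(-w)\xrightarrow{\,x\,}L\to L/xL\to0, \]
where $L'$ is a twist of $L$ by a graded automorphism of $\Gamma$ fixing
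$D$. Hence $\delta(L/xL)=\delta(L)-1$. Let $\phi$ and $\psi$ be the
Hilbert functions of $\Ext^p_\Gamma(L,\Gamma)$ and
$\Ext^{p+1}_\Gamma(L/xL,\Gamma)$. The long exact sequence gives
$\phi(r+w)\leq\phi(r)+\psi(r)$. As $\phi$ vanishes for $r\ll0$, summing
these inequalities and using the induction hypothesis finishes the proof.
\end{proof}

From now on $H$ is as in Theorem \ref{thm:main}. By Lemma
\ref{lem:goldie} and Proposition \ref{prop:noeth} it is noetherian, with
an artinian quotient ring $Q$. Fix a minimal prime $P$, so that
$Q/PQ=Q_P$. Let $\cR$ be the class of $A$-$B_P$-bimodules $M$, finitely
generated over $A$, with $M\otimes_HQ\neq0$. Let $\cL$ be the class of
$B_P$-$A$-bimodules $\Omega$, finitely generated over $A$, with
$Q\otimes_H\Omega\neq0$. The class $\cR$ is not empty, by Lemma
\ref{lem:goldie}(2).

If $M\in\cR$ then $\Ext^i_A(M,A)\in\cL$ for some $i$. Indeed, otherwise
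each $\Ext^i_A(M,A)$ is torsion over $H$ and finitely generated over $A$,
so it is killed by a regular element of $H$. Since $A$ has finite global
dimension, $M$ has a finite filtration whose factors are subquotients of
the bimodules $\Ext^j_{A^\circ}(\Ext^i_A(M,A),A)$. Then $M$ is killed by a
regular element, a contradiction. So we may define the nonnegative
integers
\[ \delta_\cR=\min_{M\in\cR}\delta(M\otimes_HQ),\qquad
\delta_\cL=\min_{\Omega\in\cL}\delta(Q\otimes_H\Omega), \]
where $\delta$ is computed for left, respectively right, modules over
$\Lambda=A\otimes Q^\circ$.

\begin{lem} \label{lem:growth}
Let $\Omega\in\cL$, and let $V$ be a left $H$-module such that
$X=Q\otimes_H(\Omega\star V)$ is a finitely generated right
$\Lambda$-module. Put $Z=Q\otimes_H(B_P\star V)$.
\begin{enumerate}
\item If $Z\neq0$ then $\delta(X)\geq\delta_\cL$.
\item If $Z$ has infinite length over $Q$ then $\delta(X)>\delta_\cL$.
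\end{enumerate}
\end{lem}

\begin{proof}
The functor $\Phi(Y)=Q\otimes_H(Y\star V)$ on left $H$-modules is exact.
Dividing $\Omega$ by its torsion submodule replaces $X$ by a quotient, so
we may assume that $\Omega$ is torsion free over $B_P$. Choose
$\omega\in\Omega$ such that $Q_P\omega$ is simple, and let $Y=B_P\omega$.
Then $Y$ is a quotient of $B_P$, and $B_P$ embeds in a finite direct sum
of copies of $Y$. Hence $\Phi(Y)\subset X$ is nonzero, or of infinite
length, if and only if $Z=\Phi(B_P)$ is.

Fix a lattice $X_0\subset X$ and a good filtration on it, with
$\len F_rX_0\sim e\,r^{\delta(X)}$. Let $Z_0\subset\Phi(Y)$ be a
$Q$-submodule of finite length $u\geq1$. There are $s\in T$ and an integer
$c$ such that $Z_0s\subset F_cX_0$.

Put $\omega'=\omega s$. For $a\in A_0$ the module $Q_P\omega'a$ is simple
or zero. So we can choose $a_1,a_2,\ldots\in A_0$ successively, in such a
way that for every $r$
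\[ Q_P\,\omega'F_rA_0=\bigoplus_{i=1}^{\nu(r)}Q_P\,\omega'a_i, \]
with $a_1,\ldots,a_{\nu(r)}\in F_rA_0$ and all summands simple. The
sub-bimodule $B_P\omega'A\subset\Omega$ belongs to $\cL$, and
$Q_P\omega'A_0$ is a lattice in its localization. By (\ref{eq:mult}),
\[ \nu(r)\geq\tfrac12e_0\,r^{\delta_\cL}\quad\text{for }r\gg0. \]
The map $Y^{\nu(r)}\to\Omega$, $(y_i)\mapsto\sum y_isa_i$, is injective
and $H$-linear. Applying $\Phi$, we see that the sum
$\sum_{i\leq\nu(r)}Z_0sa_i$ is direct, with each summand isomorphic to
$Z_0$. This sum lies in $F_{r+c}X_0$. Therefore
\[ u\,\nu(r)\leq\len F_{r+c}X_0 . \]
Letting $r\to\infty$ gives (1). If $\delta(X)=\delta_\cL$, it also gives
$u\leq2e/e_0$. This bound does not depend on $Z_0$, so $\Phi(Y)$ has
finite length. This proves (2).
\end{proof}

\begin{lem} \label{lem:compare}
\begin{enumerate}
\item If $\Hom_{Q^\circ}(Q_P,Q)\neq0$, then some $E^j$ is nonzero, and
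$\delta_\cL\leq\delta_\cR$.
\item If $\delta_\cR\leq\delta_\cL$, then $Q\otimes_H(B_P\star E^j)$ has
finite length over $Q$ for every $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $M\in\cR$ such that $L=M\otimes_HQ$ has $\delta(L)=\delta_\cR$. Put
$\Omega^i=\Ext^i_A(M,A)$, and fix $i_0$ with $\Omega^{i_0}\in\cL$. The
ring $\Lambda$ is an Ore localization of the noetherian ring
$A\otimes H^\circ$. Localizing Lemma \ref{lem:kunneth}, with $Y=A$, gives
\begin{equation} \label{eq:local}
\Ext^p_\Lambda(L,\Lambda)\cong
\bigoplus_{i+j=p}Q\otimes_H(\Omega^i\star E^j).
\end{equation}
So each summand on the right is finitely generated, and by Lemma
\ref{lem:dim}
\begin{equation} \label{eq:bound}
\delta\bigl(Q\otimes_H(\Omega^{i_0}\star E^j)\bigr)\leq\delta_\cR
\quad\text{for all }j.
\end{equation}
Part (2) now follows from Lemma \ref{lem:growth}(2).

For (1), note that $L$ is a nonzero module over
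$\Lambda_P=A\otimes Q_P^\circ$, a noetherian ring of finite global
dimension. Let $p$ be minimal such that
$\Ext^p_{\Lambda_P}(L,\Lambda_P)\neq0$. There is a change of rings
spectral sequence
\[ \Ext^a_{\Lambda_P}\bigl(L,A\otimes\Ext^b_{Q^\circ}(Q_P,Q)\bigr)
\Rightarrow\Ext^{a+b}_\Lambda(L,\Lambda). \]
Each $\Ext^b_{Q^\circ}(Q_P,Q)$ is a direct sum of copies of the simple
right $Q_P$-module, and it is nonzero for $b=0$. So the terms with $a<p$
vanish, while the term $(a,b)=(p,0)$ is nonzero and survives. By
(\ref{eq:local}), $Q\otimes_H(\Omega^i\star E^j)\neq0$ for some $i$ and
$j$. Since $\Omega^i$ is a quotient of a free $B_P$-module, it follows
that $Q\otimes_H(B_P\star E^j)\neq0$. Now Lemma \ref{lem:growth}(1) and
(\ref{eq:bound}) give $\delta_\cL\leq\delta_\cR$.
\end{proof}

The proofs of the last two lemmas use only that $H$ is a noetherian Hopf
algebra with an artinian quotient ring, and that $\cR$ is not empty. Since
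$\cL$ is not empty either, they also apply to the Hopf algebra
$H^{\mathrm{op,cop}}$ and the algebra $A^\circ$. This interchanges left
and right, and hence $\cL$ and $\cR$.

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
We already know that $H$ is noetherian. Some product of minimal primes is
zero, so we can choose a minimal prime $P$ and an element $a\neq0$ with
$Pa=0$. Then $Qa$ is a nonzero $Q_P$-module, so $\Hom_Q(Q_P,Q)\neq0$.
Apply Lemma \ref{lem:compare}(1) to $H^{\mathrm{op,cop}}$. It shows that
$\delta_\cR\leq\delta_\cL$, and that $\Ext^j_H(k,H)\neq0$ for some $j$.
Using $S$, we see that some $E^j$ is nonzero.

Let $V=E^j$, for any $j$. The left ideal $Ha$ is a quotient of $B_P$, so
by Lemma \ref{lem:compare}(2) the $Q$-module $Q\otimes_H(Ha\star V)$ has
finite length. The map
\[ x\otimes v\mapsto\sum S^{-2}(x_1)\otimes S^{-1}(x_2)v \]
is an isomorphism from $H\star V$ to the free module $H\otimes V$, with
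$H$ acting on the first factor only. It identifies
$Q\otimes_H(Ha\star V)$ with a submodule of $Q\otimes V$. It also sends
$a\otimes V$ injectively into $U\otimes V$, for a finite dimensional
subspace $U\subset H$. By Lemma \ref{lem:coord}, $V$ is finite
dimensional. Now Lemma \ref{lem:AS} shows that $H$ is AS Gorenstein, say
of dimension $d$.

Finally, apply Lemma \ref{lem:kunneth} with $A=M=Y=H$. We obtain
\begin{equation} \label{eq:hoch}
\RHom_{H^{\e}}(H,H\otimes H)\cong(H\star E^d)[-d].
\end{equation}
The bimodule $H\star E^d$ is $H$ with the left action twisted by the
automorphism $\gamma$. It is invertible, with inverse $H_\gamma$. Since
$H$ has finite injective dimension, $R=H_\gamma[d]$ is a dualizing
complex. It is rigid because
\[ \RHom_{H^{\e}}(H,R\otimes R)\cong
R\otimes_H(H\star E^d)[-d]\otimes_HR\cong R. \qedhere \]
\end{proof}

One would like to dispense with $A$ and $M$ altogether. We have not been
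able to answer the following question, whose first half is raised in
\cite{BGi} and \cite{HTWZ}.

\begin{que}
Is every affine Hopf algebra of finite GK dimension noetherian and AS
Gorenstein?
\end{que}

For a domain with quotient division ring $Q$, Proposition
\ref{prop:noeth} gives the first half whenever $Q\otimes Q^\circ$ is
noetherian.

\section{Corollaries and Further Results} \label{sec2}

\begin{cor} \label{cor:embed}
Let $H$ be a Hopf algebra with bijective antipode. Suppose that one of the
following holds.
\begin{enumerate}
\item As an algebra, $H$ embeds in a matrix ring over a factor of a PBW
algebra; for instance in $\opn{U}(\g)$, in a Weyl algebra, or in a quantum
torus.
\item $\GK H<\infty$, and as an algebra $H$ embeds in a matrix ring over
the quotient division ring of a PBW algebra; for instance in a Weyl skew
field.
\end{enumerate}
Then $H$ is noetherian and AS Gorenstein, with rigid dualizing complex
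$H_\gamma[d]$. Its Hochschild cohomology $\opn{H}^q(H,H^{\e})$ is the
inverse of the bimodule $H_\gamma$ for $q=d$, and is zero otherwise.
\end{cor}

\begin{proof}
Take for $M$ the bimodule of row vectors, and use Theorem \ref{thm:main}
and (\ref{eq:hoch}). A quantum torus is a factor of a skew polynomial ring
in twice as many variables.
\end{proof}

The next corollary answers \cite[Question C(iii)]{Br1}. Here nothing is
assumed about the antipode.

\begin{cor} \label{cor:pi}
Every affine Hopf algebra $H$ satisfying a polynomial identity is
noetherian. It is AS Gorenstein, with rigid dualizing complex
$H_\gamma[d]$.
\end{cor}

\begin{proof}
The antipode is bijective by Skryabin \cite{Sk}. Since this is often
quoted only for noetherian $H$, we include an argument. We may assume for
this that $k$ is algebraically closed. If $\rho:H\to\opn{M}_t(k)$ is a
representation, then $\rho S$ is its convolution inverse. So
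$\rho\mapsto(\rho S)^{\mathrm{T}}$ is an injective endomorphism of the
affine variety of $t$-dimensional representations. By the
Ax--Grothendieck theorem it is surjective. If
$\rho=(\sigma S)^{\mathrm{T}}$, then $\sigma^{\mathrm{T}}$ is inverse to
$\rho$ in the convolution algebra
$\Hom_k(H^{\mathrm{cop}},\opn{M}_t(k))$. Now let $C\subset H$ be a finite
dimensional subcoalgebra, and view the inclusion as an element $\iota$ of
the affine PI algebra $\Hom_k(C^{\mathrm{cop}},H)$. By the above, $\iota$
acts invertibly on all finite dimensional left and right modules over this
algebra. These include all simple modules, so $\iota$ is a unit. Hence
$H^{\mathrm{cop}}$ has an antipode, and it is inverse to $S$.

We return to an arbitrary field $k$, and use standard facts on affine PI
algebras; see \cite{Bra} and \cite[Chapter 13]{MR}. The GK dimension of
$H$ is finite, its prime radical $N$ is nilpotent, and it has finitely
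many minimal primes $P$. The quotient ring of each $H/P$ is finite
dimensional over its center, which is a finitely generated field over $k$.
Hence $H/N$ embeds in a matrix ring over some field $A=k(x_1,\ldots,x_m)$.
Theorem \ref{thm:main} applies.
\end{proof}

Huang, Tang, Wang and Zhang \cite{HTWZ} recently proved the converse, that
noetherian PI Hopf algebras are affine; they also announce a sequel on
when affine Hopf algebras are noetherian. Together with Corollary
\ref{cor:pi}, their theorem shows that \emph{a PI Hopf algebra is
noetherian if and only if it is affine}. This settles
\cite[Question E]{BGi}. It also follows that the noetherian hypothesis in
the theorem of Wu and Zhang \cite{WZ} is redundant.

\begin{exa} \label{exa:lie}
Let $H=\opn{U}(\g)$ with $\dim\g=n$. The Chevalley--Eilenberg resolution
shows that $d=n$ and $E^n\cong\bigwedge^n\g^*$, on which $x\in\g$ acts by
$-\opn{tr}(\opn{ad}x)$. Since $S^2$ is the identity,
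$\gamma(x)=x-\opn{tr}(\opn{ad}x)$. So
$H_\gamma\cong\opn{U}(\g)\otimes\bigwedge^n\g$, with trivial left action
and adjoint right action on $\bigwedge^n\g$. This is the formula of
\cite{Ye2}.
\end{exa}

\begin{exa} \label{exa:sharp}
The coproduct is essential in Corollary \ref{cor:embed}. The subalgebra
$k+xk[x,y]$ of $k[x,y]$ is not noetherian, and the subalgebra
$k[x^3,x^4,x^5]$ is noetherian but not Gorenstein. The growth assumption
in part (2) cannot be dropped either. In characteristic $0$ the first Weyl
skew field contains a free algebra on two generators \cite{ML}, and this
is a Hopf algebra which is not noetherian.
\end{exa}

Lemmas \ref{lem:AS} and \ref{lem:kunneth} hold for all noetherian Hopf
algebras, and they give a converse to the theorem of Brown and Zhang.
Rigid dualizing complexes with additional properties were used to prove
the AS Gorenstein condition in \cite{LWZ}. It turns out that rigidity
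alone is enough.

\begin{thm}
A noetherian Hopf algebra $H$ with bijective antipode has a rigid
dualizing complex if and only if it is AS Gorenstein.
\end{thm}

\begin{proof}
If $H$ is AS Gorenstein, use \cite{BZ} or the last paragraph of the proof
of Theorem \ref{thm:main}. Conversely, let $R$ be a rigid dualizing
complex. The left $H$-action on the right side of (\ref{eq:rigid}) comes
from the second factor $R$, and the right action from the first. Apply
$\RHom_H(R,-)$ to (\ref{eq:rigid}). Since $R$ is bounded with finitely
generated cohomology, and $\RHom_H(R,R)\cong H$, we get
\[ H\cong\RHom_{H^{\e}}(H,R\otimes H) \]
in the derived category of right $H$-modules. By Lemma \ref{lem:kunneth},
with $A=M=H$ and $Y=R$, the right module
\[ \bigoplus_{i+j=p}\opn{H}^i(R)\otimes E^j \]
is isomorphic to $H$ for $p=0$, and is zero otherwise. Here $H$ acts on
the first factor only. Since $R\neq0$, exactly one $E^j$ is nonzero. It is
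finite dimensional, because the noetherian module $H$ is a direct sum of
$\dim E^j$ copies of $\opn{H}^{-j}(R)$. Now use Lemma \ref{lem:AS}.
\end{proof}

Thus the question of Brown and Goodearl is equivalent to asking whether
every noetherian Hopf algebra has a rigid dualizing complex.

\end{document}
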